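\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\loc}{{\rm loc}}

\title[A short proof for nearly linear multi-phase problems]{A short proof of gradient regularity for\\ multi-phase problems at nearly linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~De Filippis and Piccinini proved that local minimizers of
\[
w\mapsto\int_\Omega\big[|Dw|\log(1+|Dw|)+a(x)|Dw|^q+b(x)|Dw|^s\big]\dx
\]
have locally H\"older continuous gradient when $0\le a\in C^{0,\alpha}$, $0\le b\in C^{0,\beta}$, $1<q<1+\alpha/n$ and $1<s<1+\beta/n$. We prove their theorem, Lipschitz estimate included, by a direct freezing argument that uses neither fractional Caccioppoli inequalities nor nonlinear potentials.
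\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the Schauder estimates for the log-multiphase energy
\begin{equation}\label{functional}
\begin{gathered}
\mathcal L(w):=\int_\Omega H(x,Dw)\dx,\\
H(x,z):=|z|\log(1+|z|)+a(x)|z|^q+b(x)|z|^s,
\end{gathered}
\end{equation}
where $w$ is a scalar function on an open set $\Omega\subset\R^n$, $n\ge2$. Two kinds of nonuniform ellipticity meet here. Where $a$ and $b$ vanish, the ratio of the extreme eigenvalues of $\partial_{zz}H(x,z)$ grows like $\log|z|$. If the eigenvalues are taken at different points, their ratio can grow like a power of $|z|$. Moreover, the coefficients are not differentiable. The result we reprove is due to F.~De Filippis \& Piccinini \cite[Theorem 1.1]{DP}.

\begin{thm}\label{main}
Assume that $0\le a\in C^{0,\alpha}(\Omega)$ and $0\le b\in C^{0,\beta}(\Omega)$, where $\alpha,\beta\in(0,1]$, and that
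\begin{equation}\label{qs}
1<q<1+\frac\alpha n,\qquad 1<s<1+\frac\beta n.
\end{equation}
Then every local minimizer $u\in W^{1,1}_{\loc}(\Omega)$ of \eqref{functional} has locally H\"older continuous gradient, and
\begin{equation}\label{lip}
\|Du\|_{L^\infty(B_{r/2})}\le c\left(\fint_{B_r}[1+H(x,Du)]\dx\right)^{\theta}
\end{equation}
for all balls $B_r\Subset\Omega$ with $r\le1$. Here $\theta$ is any number larger than
\[
\Big(1-n\max\Big\{\frac{q-1}{\alpha},\frac{s-1}{\beta}\Big\}\Big)^{-1},
\]
and $c\equiv c(n,q,s,\alpha,\beta,\theta,\|a\|_{C^{0,\alpha}},\|b\|_{C^{0,\beta}})$.
\end{thm}

The explicit range of $\theta$ is a by-product of the proof. The number of phases plays no role, so we also recover \cite[Corollary 1.2]{DP}.

\begin{cor}\label{maincor}
The same conclusions hold for the integrand
\[
H(x,z)=|z|\log(1+|z|)+\sum_{i=1}^k a_i(x)|z|^{q_i}
\]
if $0\le a_i\in C^{0,\alpha_i}(\Omega)$, $\alpha_i\in(0,1]$ and $1<q_i<1+\alpha_i/n$ for each $i$, with any $\theta>(1-n\max_i\{(q_i-1)/\alpha_i\})^{-1}$.
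\end{cor}

We briefly recall the earlier work. For the autonomous integrand $|z|\log(1+|z|)$ see Fuchs \& Mingione \cite{FM}. When it is replaced by $|z|^p$ with $p>1$, \eqref{functional} becomes the double phase energy of Colombo \& Mingione \cite{CM} or the multi-phase energy of C.~De Filippis \& Oh \cite{DO}. The frozen problems are then uniformly elliptic, and H\"ast\"o \& Ok \cite{HO} developed a general perturbation theory for this situation. At nearly linear growth, the case $b\equiv0$ of Theorem \ref{main} is due to C.~De Filippis \& Mingione \cite{DM2}, who built on their nonuniformly elliptic Schauder theory \cite{DM1}. Their method, followed in \cite{DP}, patches together frozen solutions on a lattice of small balls to obtain fractional Caccioppoli inequalities on level sets, and then iterates these inequalities by means of nonlinear potentials. The recent paper of C.~De Filippis, F.~De Filippis \& H\"ast\"o \cite{DDH} extends that framework to vector-valued maps and to a much wider class of integrands, which we do not treat.

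Our argument runs as follows. We continue $H$ quadratically beyond $|z|=M$, so that the frozen problems have ellipticity ratio at most $c\log M$. Condition \eqref{qs} says that there is a number $\kappa$ with
\[
\max\Big\{\frac{q-1}{\alpha},\frac{s-1}{\beta}\Big\}<\kappa<\frac1n .
\]
On a ball of radius $M^{-\kappa}$, the left inequality makes the relative oscillation in $x$ of the truncated integrand a negative power of $M$. The right inequality makes the mean energy, which is at most of order $M^{n\kappa}$, much smaller than $M$. Two observations turn this into a proof.
\begin{itemize}
\item The Lipschitz bound needs no decay estimate for the frozen problem. For frozen solutions on consecutive dyadic balls, the local maximum principle bounds the \emph{increase of the supremum} of the energy density by $c(\log M)^n$ times the comparison errors. These errors are summable and carry a negative power of $M$, which absorbs the logarithm.
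\item It follows that a minimizer of the problem truncated at level $M$ has gradient at most $M/2$ on a slightly smaller ball. There it also minimizes the problem truncated at level $M/2$. We repeat this until the level is a power of the energy. No a priori regularity of the approximating minimizers is needed.
\end{itemize}

Apart from textbook facts, the only result we quote is Lieberman's theorem \cite{Li} on autonomous, uniformly elliptic equations, and in the proof of \eqref{lip} it is used only qualitatively. The other ingredients are proved below, but most of them are well known. The mollification lemma follows \cite{ELM,DM2,DP}. The local maximum principle combines Uhlenbeck's subsolution \cite{Uh} with Moser's iteration \cite{Mo}. Tracking the ellipticity ratio in such bounds, and absorbing $\log M$ in a small power of $M$, are ideas of \cite{BM,DM2}. The energy comparison and the last step are those of Giaquinta \& Giusti \cite{GG}. Replacing the integrand by a uniformly elliptic one for large gradients is a standard device, see for instance \cite{HO,DDH}. Summation over consecutive frozen solutions is familiar from Caffarelli \cite{Ca} and Wang \cite{Wa}, where it rests on higher order estimates, and raising the level from one ball to the next goes back to De Giorgi and to Kilpel\"ainen \& Mal\'y \cite{KM}. Our contribution is to combine these tools through the two observations above.

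\subsubsection*{Organization of the paper}
Section \ref{pre} contains the notation, Lieberman's theorem and the mollification lemma. In Section \ref{frozen} we truncate the integrand and prove the local maximum principle. Theorem \ref{main} and Corollary \ref{maincor} are proved together in Section \ref{proof}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $(f)_B=\fint_Bf\dx$ for the mean of $f$ on a ball $B$. From now on
\[
H(x,z)=\sum_{i=0}^ka_i(x)h_i(|z|),\qquad a_0\equiv1,\quad h_0(t)=t\log(1+t),\quad h_i(t)=t^{q_i}\ \ (i\ge1),
\]
under the assumptions of Corollary \ref{maincor}. Theorem \ref{main} is the case $k=2$. Note that $q_i<3/2$ and that, since $\log(1+t)\ge t/(1+t)$,
\begin{equation}\label{linear}
t\le1+h_0(t)\qquad\text{for all }t\ge0.
\end{equation}
Set
\[
\kappa_0:=\max_{1\le i\le k}\frac{q_i-1}{\alpha_i}<\frac1n,\qquad \bar\alpha:=\min_{1\le i\le k}\alpha_i,\qquad L:=\sum_{i=1}^k[a_i]_{0,\alpha_i},
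\]
where $[\,\cdot\,]_{0,\alpha_i}$ is the H\"older seminorm on $\Omega$. Given $\theta>1/(1-n\kappa_0)$, we fix $\kappa$ such that
\begin{equation}\label{kappa}
\kappa>\kappa_0,\qquad n\kappa+1/\theta<1.
\end{equation}
Since $\rho^{\alpha_i}M^{q_i-1}\le(M^{\kappa_0}\rho)^{\alpha_i}$ for $M\ge1$, we have
\begin{equation}\label{omega}
\sum_{i=1}^k[a_i]_{0,\alpha_i}\,\rho^{\alpha_i}M^{q_i-1}\le\omega_M(\rho):=L(M^{\kappa_0}\rho)^{\bar\alpha}\qquad\text{if }0<\rho\le M^{-\kappa_0}.
\end{equation}
Constants denoted by $c,c_0,c_1$ depend only on $n,\theta,q_i,\alpha_i$ and an upper bound for $L$. In particular, they never depend on $M$.

\begin{definition}
We call $u\in W^{1,1}_{\loc}(\Omega)$ a local minimizer if $H(\cdot,Du)\in L^1_{\loc}(\Omega)$ and
$\int_{\operatorname{supp}\varphi}H(x,Du)\dx\le\int_{\operatorname{supp}\varphi}H(x,Du+D\varphi)\dx$
whenever $\varphi\in W^{1,1}(\Omega)$ has compact support in $\Omega$.
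\end{definition}

\subsection{Other results}
The following is the interior estimate of Lieberman \cite{Li}, in the form given in \cite[Lemma 4.12]{HO}. The exponents $p,q$ of that lemma are here $1+1/\Lambda$ and $2$.

\begin{lem}\label{lieb}
Let $G\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfy $G(0)=G'(0)=0$ and $0<tG''(t)\le G'(t)\le\Lambda tG''(t)$ for all $t>0$. Suppose that $v$ has finite energy $\int_{B_\rho}G(|Dv|)\dx$ and minimizes it for its own boundary values. Then $v\in C^1(B_\rho)$ and
\[
\fint_{B_{\tau\rho}}|Dv-(Dv)_{B_{\tau\rho}}|\dx\le C\tau^\gamma\fint_{B_\rho}|Dv|\dx\qquad\text{for all }\tau\in(0,1),
\]
where $C$ and $\gamma\in(0,1)$ depend only on $n$ and $\Lambda$.
\end{lem}

We shall not need to know how $C$ and $\gamma$ depend on $\Lambda$.

\subsubsection{Absence of Lavrentiev gap}
Mollification at scale $M^{-\kappa}$ gives competitors with gradient at most $M$.

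\begin{lem}\label{lav}
Let $u\in W^{1,1}_{\loc}(\Omega)$ with $H(\cdot,Du)\in L^1_{\loc}(\Omega)$, and let $B_r\Subset\Omega$. For all large $M$ there is $\tilde u_M\in C^\infty(\overline{B_r})$ with $|D\tilde u_M|\le M$, such that $\tilde u_M\to u$ in $W^{1,1}(B_r)$ as $M\to\infty$ and
\[
\limsup_{M\to\infty}\int_{B_r}H(x,D\tilde u_M)\dx\le\int_{B_r}H(x,Du)\dx.
\]
\end{lem}

\begin{proof}
Let $\tilde u_M:=u*\phi_\varepsilon$, where $\phi_\varepsilon$ is a standard mollifier and $\varepsilon=M^{-\kappa}$. Then $\tilde u_M\to u$ in $W^{1,1}(B_r)$. Since $n\kappa<1$, for large $M$ we have $|D\tilde u_M|\le cM^{n\kappa}\|Du\|_{L^1(B_{r+\varepsilon})}\le M$ on $B_r$. For $x\in B_r$ and $|z|\le M$, \eqref{omega} gives
\[
H(x,z)\le\sum_{i=0}^k\Big(\inf_{B_\varepsilon(x)}a_i\Big)h_i(|z|)+\omega_M(\varepsilon)|z|.
\]
The right-hand side is convex in $z$, so by Jensen's inequality
\[
H(\cdot,D\tilde u_M)\le\big[H(\cdot,Du)+\omega_M(\varepsilon)|Du|\big]*\phi_\varepsilon\qquad\text{on }B_r.
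\]
Integrate over $B_r$, and note that $\omega_M(\varepsilon)=LM^{-(\kappa-\kappa_0)\bar\alpha}\to0$.
\end{proof}

\section{$L^\infty$-estimate for the truncated frozen problem}\label{frozen}

For $M\ge3$, let $h_{i,M}$ equal $h_i$ on $[0,M]$, and equal the second order Taylor polynomial of $h_i$ at $M$ on $[M,\infty)$. Define
\[
H_M(x,z):=\sum_{i=0}^ka_i(x)h_{i,M}(|z|).
\]
The functions
\[
h_0''(t)=\frac1{1+t}+\frac1{(1+t)^2},\qquad h_i''(t)=q_i(q_i-1)t^{q_i-2}\quad(i\ge1)
\]
are positive and decreasing, and $h_{i,M}''(t)=h_i''(\min\{t,M\})$. Hence $H_M\ge H$, and $H_M(x,\cdot)$ is $C^1$, strictly convex and of quadratic growth from above and below. For $|z|\le M$ we have $H_M=H$ and $\partial_zH_M=\partial_zH$.

We call $w\in W^{1,2}(B)$ an \emph{$H_M$-minimizer} in a ball $B\Subset\Omega$ if it minimizes $\int_BH_M(x,Dw)\dx$ in $w+W^{1,2}_0(B)$. By convexity, this is equivalent to $\operatorname{div}\partial_zH_M(x,Dw)=0$ in $B$ in the sense of distributions. So the property passes to smaller balls, and we have the following fact.

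\begin{rem}\label{lower}
Let $3\le M'\le M$. An $H_M$-minimizer $w$ with $|Dw|\le M'$ a.e.\ in $B$ is also an $H_{M'}$-minimizer in $B$, and $H_{M'}(x,Dw)=H_M(x,Dw)$ there. Likewise, a local minimizer $u$ of the original functional with $|Du|\le M$ a.e.\ in $B$ solves $\operatorname{div}\partial_zH(x,Du)=0$ in $B$, and so is an $H_M$-minimizer in $B$.
\end{rem}

We now freeze the coefficients at a point $x_0\in\Omega$ and write
\[
G(t):=\sum_{i=0}^ka_i(x_0)h_{i,M}(t),\qquad F(z):=G(|z|)=H_M(x_0,z),
\]
\[
\Lambda:=\max\Big\{2+\log(1+M),\ \max_{1\le i\le k}\frac1{q_i-1}\Big\}\le c\log M.
\]

\begin{lem}\label{structure}
The function $G''$ is continuous and nonincreasing on $(0,\infty)$, and for $t>0$
\begin{equation}\label{G}
G''(t)\ge\frac1{1+M},\qquad tG''(t)\le G'(t)\le\Lambda tG''(t),\qquad tG'(t)\le2G(t).
\end{equation}
Moreover, if $x\in\Omega$ and $|x-x_0|\le\rho\le M^{-\kappa_0}$, then
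\begin{equation}\label{osc}
|H_M(x,z)-F(z)|\le\omega_M(\rho)\,[1+F(z)]\qquad\text{for all }z\in\R^n.
\end{equation}
\end{lem}

\begin{proof}
The claims on $G''$ follow from the formulas for $h_i''$. Since $G(0)=G'(0)=0$, the monotonicity of $G''$ gives $tG''\le G'$, which integrates to $tG'\le2G$. For $0<t\le M$ and $i\ge1$,
\[
\frac{h_i'(t)}{th_i''(t)}=\frac1{q_i-1},\qquad
\frac{h_0'(t)}{th_0''(t)}\le1+\frac{1+t}{t}\log(1+t)\le2+\log(1+M).
\]
Thus $\Lambda tG''-G'\ge0$ on $(0,M]$. On $(M,\infty)$ this function has derivative $(\Lambda-1)G''(M)\ge0$, and \eqref{G} follows.

By \eqref{omega}, to prove \eqref{osc} it is enough to show that
\[
h_{i,M}(t)\le M^{q_i-1}[1+h_{0,M}(t)]\qquad\text{for }t\ge0,\ i\ge1.
\]
For $t\le M$ this follows from \eqref{linear}. For $t>M$ we compare Taylor coefficients. As $M\ge3$, we have $h_0(M)\ge M$, $h_0'(M)\ge2$ and $h_0''(M)\ge3/(4M)$. As $q_i<3/2$, this gives $h_i^{(l)}(M)\le M^{q_i-1}h_0^{(l)}(M)$ for $l=0,1,2$.
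\end{proof}

The next estimate is the local maximum principle for the energy density of a frozen minimizer. What matters is that the level $\lambda$ has coefficient one and that $K$ is polynomial in $\Lambda$.

\begin{thm}\label{maxpr}
Let $v\in W^{1,2}(B_\rho)$ minimize $\int_{B_\rho}F(Dv)\dx$ for its own boundary values. Then, with $K:=c(n)\Lambda^n\ge1$,
\begin{equation}\label{sup}
\sup_{B_{\rho/2}}F(Dv)\le\lambda+K\fint_{B_\rho}(F(Dv)-\lambda)_+\dx\qquad\text{for all }\lambda\ge0.
\end{equation}
\end{thm}

\begin{proof}
By scaling and by continuity in $\lambda$, we may assume that $\rho=1$ and $\lambda>0$. For $z\ne0$ the eigenvalues of $\partial^2F(z)$ are $G''(|z|)$ and $G'(|z|)/|z|$. By Lemma \ref{lieb}, $Dv$ is continuous. So $U:=\{Dv\neq0\}$ is open, and near each point of $U$ the values of $Dv$ lie in a ball on which $\partial^2F$ is bounded and uniformly positive definite. Difference quotients therefore give $v\in W^{2,2}_{\loc}(U)$ and
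\begin{equation}\label{diff}
\operatorname{div}\big(\partial^2F(Dv)\,DD_lv\big)=0\quad\text{in }U,\qquad l=1,\dots,n.
\end{equation}
Put $f:=F(Dv)$ and, on $U$, $A:=|Dv|\,\partial^2F(Dv)/G'(|Dv|)$. The matrix $A$ is symmetric, its eigenvalues lie in $[1/\Lambda,1]$ by \eqref{G}, and
\[
ADf=\sum_{l=1}^nD_lv\;\partial^2F(Dv)\,DD_lv .
\]
Let $0\le\varphi\in W^{1,2}\cap L^\infty$ have compact support in $U$. Test \eqref{diff} with $\varphi D_lv$, sum over $l$ and drop the nonnegative terms $\varphi\langle\partial^2F(Dv)DD_lv,DD_lv\rangle$. This gives
\[
\int_U\langle ADf,D\varphi\rangle\dx\le0.
\]

The continuous function $\psi:=(f-\lambda)_+$ vanishes near $B_1\setminus U$. So we may take $\varphi=\zeta^2\psi^{p-1}$, with $p\ge2$ and $\zeta\in C^1_c(B_1)$. The Cauchy--Schwarz inequality for the form $A$ yields
\[
\int\zeta^2\psi^{p-2}|D\psi|^2\dx\le\frac{4\Lambda}{(p-1)^2}\int\psi^p|D\zeta|^2\dx.
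\]
With $\chi:=n/(n-1)$, the Sobolev inequality for $\zeta\psi^{p/2}$ then gives
\[
\Big(\int|\zeta|^{2\chi}\psi^{p\chi}\dx\Big)^{1/\chi}\le c(n)\Lambda\int\psi^p|D\zeta|^2\dx.
\]
Fix $\eta\in C^1_c(B_1)$ with $0\le\eta\le1$, $|D\eta|\le4$ and $\eta=1$ on $B_{1/2}$, and set
\[
W:=\eta^{2n}\psi,\qquad I_p:=\int W^{p-1}\psi\dx\ge\int W^p\dx.
\]
For $\zeta=\eta^{n(p-1)+1}$ we have $\zeta^{2\chi}=\eta^{2n(p\chi-1)}$ and $|D\zeta|^2\le16n^2p^2\eta^{2n(p-1)}$. Hence $I_{p\chi}^{1/\chi}\le c(n)\Lambda p^2I_p$. We iterate along $p_j=2\chi^j$, $j\ge0$. Since $\sum_j1/p_j=n/2$, we obtain
\[
\sup W\le c(n)\Lambda^{n/2}I_2^{1/2}\le c(n)\Lambda^{n/2}\Big(\sup W\int_{B_1}\psi\dx\Big)^{1/2}.
\]
As $W$ is bounded and equals $\psi$ on $B_{1/2}$, \eqref{sup} follows.
\end{proof}

\section{Main theorem}\label{proof}

\subsection*{Proof of Theorem \ref{main} and Corollary \ref{maincor}}
Let $u$ be a local minimizer, fix $B_r\Subset\Omega$ with $r\le1$, and put
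\[
\mathcal E:=\fint_{B_r}[1+H(x,Du)]\dx\ge1 .
\]
The proof has five steps.

\medskip
\noindent\textit{Step 1: Approximation.}
For large $M$, let $\tilde u_M$ be as in Lemma \ref{lav}, and let $u_M\in\tilde u_M+W^{1,2}_0(B_r)$ be the $H_M$-minimizer given by the direct method. Since $H\le H_M$ and $|D\tilde u_M|\le M$,
\[
\int_{B_r}H(x,Du_M)\dx\le\int_{B_r}H_M(x,Du_M)\dx\le\int_{B_r}H(x,D\tilde u_M)\dx.
\]
By Lemma \ref{lav}, it follows that
\begin{equation}\label{energy}
\int_{B_r}[1+H_M(x,Du_M)]\dx\le2\mathcal E|B_r|\qquad\text{for all large }M.
\end{equation}
In particular, the gradients $Du_M$ are equi-integrable. By the Dunford--Pettis theorem, every sequence $M\to\infty$ has a subsequence along which $u_M$ converges weakly in $W^{1,1}(B_r)$ to some $\bar u\in u+W_0^{1,1}(B_r)$. Lower semicontinuity and Lemma \ref{lav} give $\int_{B_r}H(x,D\bar u)\dx\le\int_{B_r}H(x,Du)\dx$. The minimality of $u$ and the strict convexity of $H(x,\cdot)$ force $\bar u=u$. Thus
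\begin{equation}\label{weak}
u_M\rightharpoonup u\quad\text{in }W^{1,1}(B_r)\quad\text{as }M\to\infty.
\end{equation}

\medskip
\noindent\textit{Step 2: Comparison.}
Let $M\ge3$ and $\rho\le M^{-\kappa_0}$, and let $w$ be any $H_M$-minimizer in $B=B_\rho(x_0)$. Let $F=H_M(x_0,\cdot)$, let $v$ minimize $\int_BF(Dv)\dx$ in $w+W_0^{1,2}(B)$, and write $E:=\fint_B[1+F(Dw)]\dx$ and $\omega:=\omega_M(\rho)$. We claim that
\begin{align}
\fint_B|Dw-Dv|^2\dx&\le4(1+M)\,\omega E,\label{comp1}\\
\fint_B|F(Dw)-F(Dv)|\dx&\le4\sqrt{\Lambda\omega}\,E.\label{comp2}
\end{align}
The minimality of $v$ gives $\fint_B[1+F(Dv)]\dx\le E$. By \eqref{osc} and the minimality of $w$,
\begin{align*}
\fint_BF(Dw)\dx&\le\fint_BH_M(x,Dw)\dx+\omega E\\
&\le\fint_BH_M(x,Dv)\dx+\omega E\le\fint_BF(Dv)\dx+2\omega E.
\end{align*}
For $T>0$, the function $G(t)-\frac12G''(T)t^2$ is convex and nondecreasing on $[0,T]$. So $F(z)-\frac12G''(T)|z|^2$ is convex on $\{|z|\le T\}$. Taking $T:=\max\{|Dw|,|Dv|\}$ pointwise, we get
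\[
\tfrac12G''(T)|Dw-Dv|^2\le F(Dw)-F(Dv)-\langle\partial F(Dv),Dw-Dv\rangle,
\]
where the left-hand side is read as $0$ if $T=0$. The last term has integral zero by the Euler--Lagrange equation for $v$. Therefore
\[
\fint_BG''(T)|Dw-Dv|^2\dx\le4\omega E,
\]
and \eqref{comp1} follows from \eqref{G}. Next, \eqref{G} gives $G'(T)^2\le2\Lambda G(T)G''(T)$, whence
\[
|F(Dw)-F(Dv)|\le G'(T)|Dw-Dv|\le\big(2\Lambda G(T)\big)^{1/2}\big(G''(T)|Dw-Dv|^2\big)^{1/2}.
\]
Since $\fint_BG(T)\dx\le\fint_B[F(Dw)+F(Dv)]\dx\le2E$, the Cauchy--Schwarz inequality gives \eqref{comp2}.

\medskip
\noindent\textit{Step 3: A gradient bound on small balls.}
We show that there is a constant $c_1\ge3$ with the following property. If $M\ge c_1$, $\rho\le M^{-\kappa}$, $w$ is an $H_M$-minimizer in $B_\rho(x_0)$ and $x_0$ is a Lebesgue point of $Dw$, then
\begin{equation}\label{small}
|Dw(x_0)|\le c_1(\log M)^n\fint_{B_\rho(x_0)}[1+H_M(x,Dw)]\dx.
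\end{equation}
For $j\ge0$ let $B^j:=B_{2^{-j}\rho}(x_0)$, and let $v_j$ be the function $v$ of Step 2 for the ball $B^j$. The frozen integrand $F=H_M(x_0,\cdot)$ is the same for every $j$. Put $f:=F(Dw)$, $f_j:=F(Dv_j)$ and
\[
E_j:=\fint_{B^j}(1+f)\dx,\qquad d_j:=\fint_{B^j}|f-f_j|\dx,\qquad m_j:=\sup_{B^{j+1}}f_j.
\]
Estimate \eqref{sup} for $v_0$, with $\lambda=0$, gives
\[
1+m_0\le KE_0+Kd_0 .
\]
We then apply \eqref{sup} to $v_{j+1}$ with $\lambda=m_j$. Since $f_j\le m_j$ on $B^{j+1}$,
\[
m_{j+1}\le m_j+K\fint_{B^{j+1}}|f_{j+1}-f_j|\dx\le m_j+K(d_{j+1}+2^nd_j).
\]
For the same reason, $E_{j+1}\le1+m_j+2^nd_j$. Adding these inequalities and using \eqref{comp2}, we find
\begin{equation}\label{sum}
E_{j+1}\le KE_0+2^{n+1}K\sum_{l=0}^jd_l\le KE_0+S\max_{0\le l\le j}E_l,
\end{equation}
where
\[
S:=2^{n+3}K\sum_{l=0}^\infty\sqrt{\Lambda\,\omega_M(2^{-l}\rho)}\le c(\log M)^{n+1/2}M^{-(\kappa-\kappa_0)\bar\alpha/2}.
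\]
Since $\kappa>\kappa_0$, we can take $c_1$ so large that $S\le1/2$ and $\omega_M(\rho)\le1/2$ whenever $M\ge c_1$. Then \eqref{sum} gives $E_j\le2KE_0$ for all $j$, by induction. By \eqref{linear} we have $|Dw|\le1+f$, and so $|Dw(x_0)|\le2KE_0$. Finally, \eqref{osc} shows that $1+f\le2[1+H_M(x,Dw)]$ on $B^0$. As $K\le c(\log M)^n$, this proves \eqref{small} after enlarging $c_1$.

\medskip
\noindent\textit{Step 4: Lowering the truncation level.}
By \eqref{kappa}, we can choose $c_0\ge c_1$ so large that
\begin{equation}\label{c0}
\sum_{j=1}^\infty(2^jc_0)^{-\kappa}\le\frac12,\qquad 2c_1(\log M)^nM^{n\kappa+1/\theta}\le\frac M2\quad\text{for all }M\ge c_0.
\end{equation}
Define
\[
M_j:=2^jc_0\mathcal E^\theta\quad(j\ge0),\qquad r_0:=\frac r2,\qquad r_j:=r_{j-1}+rM_j^{-\kappa}\quad(j\ge1).
\]
Then $r_j\le r$ and $\mathcal E\le M_j^{1/\theta}$ for all $j$. Let $J$ be large and $w:=u_{M_J}$. For $0\le j\le J$ consider the statement
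\begin{equation}\label{Pj}
w\text{ is an $H_{M_j}$-minimizer in }B_{r_j},\qquad\int_{B_{r_j}}[1+H_{M_j}(x,Dw)]\dx\le2\mathcal E|B_r|,
\end{equation}
where $B_{r_j}$ is concentric with $B_r$. It holds for $j=J$ by \eqref{energy}. Suppose that it holds for some $j\ge1$. Let $x_0\in B_{r_{j-1}}$ be a Lebesgue point of $Dw$, and let $\rho:=rM_j^{-\kappa}\le M_j^{-\kappa}$. Then $B_\rho(x_0)\subset B_{r_j}$, so \eqref{small} and \eqref{c0} give
\[
|Dw(x_0)|\le2c_1(\log M_j)^nM_j^{n\kappa}\mathcal E\le\frac{M_j}2=M_{j-1}.
\]
Thus $|Dw|\le M_{j-1}$ a.e.\ in $B_{r_{j-1}}$, and by Remark \ref{lower} statement \eqref{Pj} holds for $j-1$. After $J$ steps we reach
\[
|Du_{M_J}|\le M_0=c_0\mathcal E^\theta\qquad\text{a.e.\ in }B_{r/2}.
\]
Letting $J\to\infty$ and using \eqref{weak}, we obtain \eqref{lip}.

\medskip
\noindent\textit{Step 5: H\"older continuity of $Du$.}
Now fix $M:=M_0$. By Step 4 and Remark \ref{lower}, $u$ is an $H_M$-minimizer in $B_{r/2}$, with $|Du|\le M$ there. In this step $C$ may also depend on $M$ and on the norms $\|a_i\|_{L^\infty(B_r)}$. Let $x_0\in B_{r/4}$ and $\rho\le\min\{r/4,M^{-\kappa_0}\}$, and let $v$ be the function of Step 2 for $w=u$ on $B_\rho=B_\rho(x_0)$. By \eqref{comp1},
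\[
\fint_{B_\rho}|Du-Dv|\dx\le C\rho^{\bar\alpha/2},\qquad\text{and so}\qquad\fint_{B_\rho}|Dv|\dx\le C.
\]
The constants of Lemma \ref{lieb} do not depend on $x_0$, because $\Lambda$ does not. Hence, for $\tau\in(0,1)$,
\begin{equation}\label{camp}
\begin{split}
\fint_{B_{\tau\rho}}|Du-(Du)_{B_{\tau\rho}}|\dx
&\le2\fint_{B_{\tau\rho}}|Du-Dv|\dx+\fint_{B_{\tau\rho}}|Dv-(Dv)_{B_{\tau\rho}}|\dx\\
&\le C\tau^{-n}\rho^{\bar\alpha/2}+C\tau^\gamma.
\end{split}
\end{equation}
Choose $\tau=\rho^\delta$ with $\delta:=\bar\alpha/(2n+2\gamma)$, and write $\sigma=\rho^{1+\delta}$. Then
\[
\fint_{B_\sigma(x_0)}|Du-(Du)_{B_\sigma(x_0)}|\dx\le C\sigma^{\gamma\delta/(1+\delta)}
\]
for all $x_0\in B_{r/4}$ and all $\sigma$ below a threshold independent of $x_0$. By Campanato's criterion, $Du$ is H\"older continuous in $B_{r/8}$. Since $B_r$ was arbitrary, Theorem \ref{main} and Corollary \ref{maincor} are proved. \qed

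\begin{rem}
The H\"older exponent in Step 5 depends on $M$ through $\gamma$. It can be replaced by one depending only on $n$, $q_i$ and $\alpha_i$. Let $v$ be as in Step 5. Lemma \ref{lieb} on the balls $B_{\rho/2}(y)$, $y\in B_{\rho/2}(x_0)$, and Campanato's criterion give $|Dv|\le C$ and $[Dv]_{0,\gamma}\le C\rho^{-\gamma}$ on $B_{\rho/4}(x_0)$. So $Dv$ has oscillation at most $1$ on $B':=B_{\rho/C}(x_0)$, for a larger $C$.

If $|Dv|\le3$ on $B'$, then $v$ minimizes the integral of $H_3(x_0,Dv)$ on $B'$, as in Remark \ref{lower}. Lemma \ref{lieb} then applies on $B'$ with the exponent $\gamma_0\equiv\gamma_0(n,q_i)$ that corresponds to $M=3$. Otherwise $2\le|Dv|\le C$ on $B'$. Since $G''$ is Lipschitz on $[1,\infty)$, \eqref{diff} is then a uniformly elliptic linear equation with H\"older coefficients, and linear Schauder theory gives $|D^2v|\le C/\rho$ on the concentric ball of half the radius. In both cases \eqref{camp} holds with $\gamma_0$ in place of $\gamma$ and a larger $C$.
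\end{rem}

\end{document}
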